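# A complete invariant for Baire-1 functions and their convex block subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to each bounded Baire-1 function a norm built from iterated upper semicontinuous envelopes. On finite vectors it gives the least spreading model of the sequences converging to the function. On transfinite vectors it determines their convex block subsequences up to equivalence, at every Schreier order and with the best constants. We also construct a Baire-1/4 function which governs $\{\ell_1\}$.

## 0. Introduction.

Let $K$ be a compact metric space and let $(f_n)$ be a uniformly bounded sequence in $C(K)$ converging pointwise to a discontinuous function $F$. Every non-trivial weak Cauchy sequence has this form, $K$ being the dual ball of its span. Our aim is to read off from $F$ the norms carried by the convex block subsequences (c.b.s.) of $(f_n)$. We start from the main theorem of Haydon, Odell and Rosenthal. (Definitions appear in §1.)

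**Theorem A.** [8, Theorem B]

a) *If $F\notin B_{1/2}(K)$, some subsequence of $(f_n)$ has a spreading model equivalent to the $\ell_1$ basis.*

b) *If $F\in B_{1/4}(K)$, some c.b.s. of $(f_n)$ has a spreading model equivalent to the summing basis.*

Both parts have since been extended. Kiriakouli [10] obtained higher order versions of a), using the ranks of Kechris and Louveau [9]. Farmaki [7] and Rosenthal [16] characterized $B_{1/4}(K)$ by oscillations, and [7] introduced the classes corresponding to b) at higher orders. Argyros and Kanellopoulos [2] constructed c.b.s. whose variation of each countable order is controlled by the transfinite oscillations of $F$.

These results compare $(f_n)$ with one of two fixed bases. They leave open what happens in between, for instance for the James space. We remove this restriction. Let $U$ denote the upper semicontinuous envelope, and for $a=(a_1,\dots,a_k)$ set
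$$\|a\|_F=\max_{\sigma=\pm1}\ \max_K\ U\Big(\sigma a_1F+U\big(\sigma a_2F+\cdots+U(\sigma a_kF)\cdots\big)\Big).$$

**Theorem B.**

a) *Every spreading model $(e_i)$ of $(f_n)$ satisfies $\|\sum a_ie_i\|\ge\|a\|_F$ for all $a$.*

b) *Some c.b.s. of $(f_n)$ has a spreading model with $\|\sum a_ie_i\|=\|a\|_F$ for all $a$.*

Theorem A consists of the two extreme cases of this formula (Remark 2.4). It is known that non-reflexive spaces have spreading models isometric to all their c.b.s. [3]. The content of Theorem B is the computation of such a model from $F$.

One would like to determine the c.b.s. themselves, and not just their spreading models. Finite vectors cannot do this, since they do not separate $B_{1/4}(K)$ from $DBSC(K)$. In §1 we therefore extend $\|\cdot\|_F$ to *transfinite vectors* $\tau$, each of which has a countable *order*.

Let $(g_n)\subseteq C(L)$, $L$ compact metric, be a second uniformly bounded sequence, with pointwise limit $G$. Let $\mathcal S_\xi$ be the Schreier families, with $\mathcal S_{\omega_1}$ the family of all finite sets. We say that the sequence of pairs $(f_n,g_n)$ has *property $(\xi,C)$* if
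$$\Big\|\sum_{n\in E}a_ng_n\Big\|\le C\Big\|\sum_{n\in E}a_nf_n\Big\|\quad\text{for all }E\in\mathcal S_\xi\text{ and all scalars }(a_n).$$
Put
$$C_\xi(G,F)=\sup\{\|\tau\|_G:\ \|\tau\|_F\le1,\ \tau\text{ has order}<\omega^\xi\}.$$
Our main result is the following.

**Theorem C.** *Let $1\le\xi\le\omega_1$ and $0<C<\infty$.*

a) *If $C<C_\xi(G,F)$, then $(f_n,g_n)$ has a c.b.s. none of whose c.b.s. has property $(\xi,C)$.*

b) *If $C>C_\xi(G,F)$, then $(f_n,g_n)$ has a c.b.s. all of whose c.b.s. have property $(\xi,C)$.*

**Corollary D.** *Suppose that $G$ is also discontinuous. Some c.b.s. of $(f_n)$ is equivalent to some c.b.s. of $(g_n)$ if and only if $\|\cdot\|_F$ and $\|\cdot\|_G$ are equivalent on transfinite vectors. The equivalence constant can be taken arbitrarily close to $1$ if and only if $\|\cdot\|_F=\|\cdot\|_G$.*

Theorem B is proved in §2 and Theorem C in §3. Corollary 3.3 is the resulting form of Theorem A for any equal signs additive basis and any order.

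In §4 we express upper estimates by a pointwise oscillation index. This extends the variation results of [2] to convex costs, such as the $p$-variation.

In §5 we give a Baire-1/4 function which is the limit of a sequence spanning a hereditarily $\ell_1$ space. This answers the question in [8, Problem 8.6] negatively. Some problems are collected in §6.

Two of our tools are adapted from elsewhere. The operation (2.2) is convolution with a double dual type, in the sense of [11] and [14]. The marking argument in Proposition 3.2 is a form of Nash-Williams' combinatorial forcing [12].

## 1. Definitions.

Scalars are real. For $h:K\to[-\infty,\infty]$ we set $Uh(x)=\limsup_{y\to x}h(y)$, where $y=x$ is always allowed.

$DBSC(K)$ consists of the pointwise limits of sequences $(h_n)_{n\ge0}\subseteq C(K)$ with $h_0=0$ and $\sup_K\sum|h_{n+1}-h_n|<\infty$. The infimum of these suprema is the norm $|\cdot|_D$. The uniform closure of $DBSC(K)$ is $B_{1/2}(K)$. The uniform limits of $|\cdot|_D$-bounded sequences form $B_{1/4}(K)$.

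A *c.b.s.* of $(y_n)$ is a sequence of convex combinations of successive finite blocks of $(y_n)$. A c.b.s. of a sequence of pairs thus uses the same coefficients in both coordinates.

Since $F$ is discontinuous, $(f_n)$ has a basic subsequence dominating the summing basis (see [8, §1]). Hence there is $A<\infty$ such that every c.b.s. $(f_j')$ of that subsequence satisfies
$$\max_j|a_j|\le A\Big\|\sum a_jf'_j\Big\|.\tag{1.1}$$

For $1\le\xi<\omega_1$, the Schreier family $\mathcal S_\xi$ of [1] contains the singletons and is compact, hereditary and spreading. Here *spreading* means closed under moving elements to the right. For example, $\mathcal S_1=\{E:\#E\le\min E\}$.

For $E\in\mathcal S_\xi$, let $r(E)$ be the least ordinal $\ge1$ which exceeds $r(E\cup\{n\})$ whenever $n>\max E$ and $E\cup\{n\}\in\mathcal S_\xi$. It is standard that $r(\emptyset)=\omega^\xi$. For $\xi=\omega_1$ we put $r\equiv\omega_1=\omega^{\omega_1}$. By spreading,
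$$1\le\alpha<r(E)\ \Longrightarrow\ E\cup\{n\}\in\mathcal S_\xi\ \text{ and }\ r(E\cup\{n\})\ge\alpha\ \text{ for all large }n.\tag{1.2}$$

**Definition.** The set $\mathcal T$ of *transfinite vectors* is the smallest set of formal expressions such that

- $\emptyset\in\mathcal T$;
- $(b,\tau)\in\mathcal T$ whenever $b\in\mathbb R$ and $\tau\in\mathcal T$;
- $\langle\tau_n\rangle\in\mathcal T$ whenever $\tau_1,\tau_2,\ldots\in\mathcal T$.

Define upper semicontinuous functions $W^F_\tau:K\to[-\infty,\infty]$ by
$$W^F_\emptyset=0,\qquad W^F_{(b,\tau)}=U(bF+W^F_\tau),\qquad W^F_{\langle\tau_n\rangle}=\inf_N\,U\Big(\sup_{n\ge N}W^F_{\tau_n}\Big),$$
and set $\|\tau\|_F=\max_{\sigma=\pm1}\max_KW_\tau^{\sigma F}$. The value $\infty$ is permitted.

A finite vector is identified with $(a_1,(a_2,\dots,(a_k,\emptyset)\dots))$, and the two definitions of its norm agree. One may read $(b,\tau)$ as "take $b$ times a remote term and continue with $\tau$", and $\langle\tau_n\rangle$ as "continue with $\tau_n$ for a large $n$".

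**Definition.** Let $\mathcal T_0=\{\emptyset\}$. For $1\le\alpha\le\omega_1$, let $\mathcal T_{<\alpha}=\bigcup_{\beta<\alpha}\mathcal T_\beta$, and let $(\mathcal T_\alpha(m))_{m\in\mathbb R}$ be the smallest family of sets such that

i) $\mathcal T_{<\alpha}\subseteq\mathcal T_\alpha(0)$;

ii) if $\tau\in\mathcal T_\alpha(m)$ and $bm\ge0$, then $(b,\tau)\in\mathcal T_\alpha(b+m)$;

iii) if $\tau_n\in\mathcal T_\alpha(m_n)$ and $m_n\to m$, then $\langle\tau_n\rangle\in\mathcal T_\alpha(m)$.

Put $\mathcal T_\alpha=\bigcup_m\mathcal T_\alpha(m)$. The *order* of $\tau$ is the least $\alpha$ with $\tau\in\mathcal T_\alpha$.

For a finite vector with nonzero entries, the order is the number of runs of equal sign. By induction every $\tau$ has countable order, so $\mathcal T_{\omega_1}=\mathcal T_{<\omega_1}=\mathcal T$. Multiplying all scalars in $\tau$ by $t>0$ preserves the order and multiplies $\|\tau\|_F$ by $t$.

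## 2. Theorem B.

We begin with a standard form of Mazur's theorem.

**Lemma 2.1.** *Let $(h_n)$ be a uniformly bounded sequence of upper semicontinuous functions on a compact metric space, with $\limsup h_n\le c$ pointwise. For each $\delta>0$, some convex combination of the $h_n$ is everywhere less than $c+\delta$.*

*Proof.* Let $\mathcal A$ be the convex set of continuous functions which majorize a convex combination of the $h_n$. Suppose that $\mathcal A$ misses the open convex set $\{h:\max h<c+\delta\}$. By the Hahn–Banach theorem there is a probability $\mu$ with $\int h\,d\mu\ge c+\delta$ for all $h\in\mathcal A$. Each $h_n$ is a decreasing limit of members of $\mathcal A$, so $\int h_n\,d\mu\ge c+\delta$. This contradicts Fatou's lemma. ∎

For $u\in C(K)$ set
$$\Phi^F_\tau(u)=\max_{\sigma=\pm1}\max_K\,(\sigma u+W_\tau^{\sigma F}).$$
Thus $\Phi^F_\emptyset(u)=\|u\|$ and $\Phi_\tau^F(0)=\|\tau\|_F$.

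**Lemma 2.2.** *Each $\Phi_\tau^F$ is either identically $\infty$, or is nonnegative, convex and $1$-Lipschitz. Moreover*
$$\Phi^F_{\langle\tau_n\rangle}(u)=\limsup_n\Phi^F_{\tau_n}(u),\tag{2.1}$$
$$\Phi^F_{(b,\tau)}(u)=\sup_p\,\inf\big\{\Phi^F_\tau(u+bf):f\in\operatorname{co}\{f_n:n\ge p\}\big\}.\tag{2.2}$$

*Proof.* Regard each function $u$ on $K$, including $F$, as the function $\sigma u(x)$ on $\{\pm1\}\times K$. Then $\Phi_\tau^F(u)=\max(u+W_\tau)$.

Since $u$ is continuous, $\max(u+Uh)=\sup(u+h)$ for every $h$. Also, maxima over a compact space commute with decreasing limits of upper semicontinuous functions. These two facts give (2.1).

For (2.2), put $h=u+W_\tau$. The left side is $\sup(h+bF)$. Evaluating at a fixed point shows that the right side is at least this large. Conversely, let $c>\sup(h+bF)$ be real. Lemma 2.1, applied to $\max(h+bf_n,c)$ for $n\ge p$, shows that each infimum in (2.2) is at most $c$.

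Nonnegativity follows from (2.1) and (2.2) by induction. The other assertions are clear from the definition. ∎

Neither the lemma nor its proof requires $F$ to be discontinuous.

Let $Z=C(K)\oplus_\infty C(L)$, the space of continuous functions on the disjoint union of $K$ and $L$. Put $w_n=(f_n,g_n)$ and $R=\sup\|w_n\|$. For $z=(u,v)\in Z$ write
$$\Phi_\tau(z)=\Phi_\tau^F(u),\qquad\Psi_\tau(z)=\Phi^G_\tau(v).$$

Call $P\subseteq Z$ *large* if every c.b.s. of $(w_n)$ has a c.b.s. whose convex hull lies in $P$. The large sets form a filter. We denote limits along it by $\lim_w$, $\liminf_w$ and $\limsup_w$. We shall use two elementary properties.

**(L1)** Suppose that large sets $P_n$ are specified recursively, $P_n$ being allowed to depend on $y_1,\dots,y_{n-1}$. Then any c.b.s. of $(w_n)$ has a c.b.s. $(y_n)$ with $\operatorname{co}\{y_i:i\ge n\}\subseteq P_n$ for all $n$.

Indeed, at stage $n$ replace the unused terms by a c.b.s. with hull in $P_n$, and let $y_n$ be its first term.

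**(L2)** Suppose that $H(q,w)$ is Lipschitz in $q$ on a compact metric space, uniformly for $w\in\operatorname{co}(w_n)$. If $\liminf_wH(q,w)>0$ for each $q$, then $\{w:H(q,w)>0\text{ for all }q\}$ is large.

This follows by taking a finite cover.

**Lemma 2.3.** *$\lim_w\Phi_\tau(z+bw)=\Phi_{(b,\tau)}(z)$, and likewise for $\Psi$.*

*Proof.* If $c<\Phi_{(b,\tau)}(z)$, then by (2.2) the set $\{w:\Phi_\tau(z+bw)>c\}$ contains the hull of a tail of $(w_n)$. Hence it is large.

If $c>\Phi_{(b,\tau)}(z)$, consider the convex set $\{w:\Phi_\tau(z+bw)<c\}$. Formula (2.2) holds for every c.b.s. of $(f_n)$, so this set meets the hull of every tail of every c.b.s. of $(w_n)$. Being convex, it is large. ∎

*Proof of Theorem B.* By (2.2), $\liminf_n\Phi^F_\tau(u+bf_n)\ge\Phi^F_{(b,\tau)}(u)$. Applying this $k$ times gives
$$\liminf_{n_1}\cdots\liminf_{n_k}\Big\|\sum a_if_{n_i}\Big\|\ge\|a\|_F,$$
which proves a).

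For b), take $g_n=f_n$. By Lemma 2.3 and (L1) there is a c.b.s. $(f_n')$ such that
$$\Phi_a^F(u+bf'_n)\to\Phi^F_{(b,a)}(u)$$
for all rational $b$, all rational finite vectors $a$, and all $u$ in a countable dense set. By the Lipschitz property this holds for all $u$. Hence
$$\lim_{n_1}\cdots\lim_{n_k}\Big\|\sum a_if'_{n_i}\Big\|=\|a\|_F$$
for rational $a$, and by continuity for all $a$. Any subsequence of $(f_n')$ having a spreading model is as required. ∎

*Remark 2.4.* We recover Theorem A as follows. If $F\notin B_{1/2}(K)$, then by [8, Proposition 2.3] there are $c<d$ and nonempty sets $K_0=K,K_1,\dots$ with
$$K_{j+1}=\overline{K_j\cap[F\le c]}\cap\overline{K_j\cap[F\ge d]}.$$
By induction, $W_a^F\ge\sum_{i\le k}\max(a_ic,a_id)$ on $K_k$. Adding the corresponding inequality for $-F$ gives $\|a\|_F\ge\frac{d-c}2\sum|a_i|$.

If $F\in DBSC(K)$, summation by parts and Theorem B a) give $\|a\|_F\le|F|_D\max_j|\sum_{i\ge j}a_i|$. Since $\big|\|a\|_F-\|a\|_{F'}\big|\le\|F-F'\|_\infty\sum|a_i|$, such an estimate persists for $F\in B_{1/4}(K)$. The reverse estimate holds for every discontinuous $F$, by the fact quoted before (1.1).

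## 3. Theorem C.

Fix $C>0$ and define
$$\Theta_\tau(z)=\max\big\{0,\ \min\big(\Psi_\tau(z)-C,\ 1-\Phi_\tau(z)\big)\big\}.$$
This is a $1$-Lipschitz function from $Z$ to $[0,1]$. It is positive exactly where $\Psi_\tau>C$ and $\Phi_\tau<1$. Lemma 2.3 and (2.1) give
$$\Theta_{(b,\tau)}(z)=\lim_w\Theta_\tau(z+bw),\tag{3.1}$$
$$\liminf_n\Theta_{\tau_n}(z)\le\Theta_{\langle\tau_n\rangle}(z)\le\limsup_n\Theta_{\tau_n}(z).\tag{3.2}$$

For $1\le\alpha\le\omega_1$ let
$$H_\alpha=\sup\{\Theta_\tau:\tau\in\mathcal T_{<\alpha}\}.$$
These functions are $1$-Lipschitz and increase with $\alpha$, and $H_1=\Theta_\emptyset$. They are not convex, so Mazur's theorem does not apply to them directly. The main step is to show that they nevertheless have limits along our filter.

**Lemma 3.1.** *If $H:Z\to[0,1]$ is $1$-Lipschitz and $bm\ge0$, then*
$$\liminf_wH(z+(b+m)w)\ \ge\ \liminf_w\,\liminf_{w'}H(z+bw+mw').$$

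*Proof.* We may assume $b+m\neq0$. Put $\theta=b/(b+m)\in[0,1]$ and let $\eta$ be less than the right side.

Given a c.b.s. of $(w_n)$, first pass to a c.b.s. on whose hull the inner $\liminf$ exceeds $\eta$. By (L1) and (L2), there is a further c.b.s. $(y_n)$ such that, for every $k$,
$$H(z+bw+mw')>\eta\quad\text{if }w\in\operatorname{co}\{y_i:i\le k\}\text{ and }w'\in\operatorname{co}\{y_i:i>k\}.$$

Fix $N\ge2$ and let $(y_j')$ consist of the averages of successive groups of $N$ terms of $(y_n)$. Any $y\in\operatorname{co}(y_j')$ has the form $\sum c_iy_i$ with $0\le c_i\le1/N$. We can therefore choose $k$ so that $s=\sum_{i\le k}c_i$ satisfies $0<s<1$ and $|s-\theta|\le1/N$.

Then $y=sw+(1-s)w'$ with $w,w'$ as above, and $y$ is within $2R/N$ of $\theta w+(1-\theta)w'$. Thus
$$H(z+(b+m)y)>\eta-2R|b+m|/N.$$
We have shown that the set of $y$ satisfying this inequality is large. Let $N\to\infty$. ∎

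**Proposition 3.2.** *For $1\le\alpha\le\omega_1$, $z\in Z$ and $m\in\mathbb R$,*
$$\lim_wH_\alpha(z+mw)=\sup\{\Theta_\tau(z):\tau\in\mathcal T_\alpha(m)\}.$$

*Proof.* For each $m$, consider the set of those $\tau$ for which
$$\Theta_\tau(z)\le\liminf_wH_\alpha(z+mw)\quad\text{for all }z.$$
These sets satisfy i) of §1 by the definition of $H_\alpha$. They satisfy ii) by (3.1) and Lemma 3.1. They satisfy iii) by (3.2), since the right side is Lipschitz in $m$. So they contain the sets $\mathcal T_\alpha(m)$.

It remains to bound the $\limsup$. Fix $z$, $m$, $\varepsilon>0$ and $\eta>\sup\{\Theta_\tau(z):\tau\in\mathcal T_\alpha(m)\}$. Let $(y_n)$ be any c.b.s. of $(w_n)$. We must find a c.b.s. of $(y_n)$ on whose hull
$$H_\alpha(z+my)\le\eta+|m|\varepsilon.\tag{3.3}$$

Let $s=(n_1<\dots<n_k)$, where $k\ge0$ and $n_0=0$, and put $D_i=\operatorname{co}\{y_n:n_{i-1}<n\le n_i\}$. Call $s$ *marked* if there are $c_1,\dots,c_k\ge0$ with $\sum c_i\le1$, and $\tau\in\mathcal T_\alpha\big(m(1-\sum c_i)\big)$, such that
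$$\Theta_\tau\Big(z+m\sum_{i\le k}c_iu_i\Big)\ge\eta\quad\text{for all }u_i\in D_i.$$
By the choice of $\eta$, the empty sequence is not marked.

We claim that *if $(s,p)$ is marked for infinitely many $p$, then $s$ is marked.* Choose $p_1<p_2<\cdots$ such that $(s,p_j)$ is marked by $(c_1^j,\dots,c^j_{k+1})$ and $\tau_j$, and such that $c_i^j\to c_i$ for each $i$. By iii),
$$\tau'=\langle\tau_j\rangle\in\mathcal T_\alpha\Big(m\big(1-\textstyle\sum_{i\le k+1}c_i\big)\Big).$$
Let $u_i\in D_i$ for $i\le k$, and let $y\in\operatorname{co}\{y_n:n>n_k\}$. For large $j$ we have $y\in\operatorname{co}\{y_n:n_k<n\le p_j\}$. So (3.2) and the Lipschitz property give
$$\Theta_{\tau'}\Big(z+m\sum_{i\le k}c_iu_i+mc_{k+1}y\Big)\ge\eta.$$
Every large set contains such a $y$. By (3.1), the vector $\tau=(mc_{k+1},\tau')$ therefore satisfies $\Theta_\tau(z+m\sum_{i\le k}c_iu_i)\ge\eta$. By ii), $\tau\in\mathcal T_\alpha(m(1-\sum_{i\le k}c_i))$. This proves the claim.

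Consequently there is an infinite sequence $n_1<n_2<\cdots$ with no marked initial segment. The continuous functions
$$\delta_i=\max\{|y_n-y_{n'}|:n_{i-1}<n,n'\le n_i\}$$
are uniformly bounded and tend to $0$ pointwise. By Lemma 2.1 they have a c.b.s. $\big(\sum_{i\in B_j}\lambda_i\delta_i\big)_j$ bounded by $\varepsilon$. Put $y_j'=\sum_{i\in B_j}\lambda_iy_{n_i}$.

Each $y\in\operatorname{co}(y_j')$ is a convex combination $\sum_{i\le k}c_iy_{n_i}$ with $\sum c_i\delta_i\le\varepsilon$. Hence $\|y-\sum c_iu_i\|\le\varepsilon$ for all $u_i\in D_i$. If (3.3) failed for $y$, some $\tau\in\mathcal T_{<\alpha}\subseteq\mathcal T_\alpha(0)$ would satisfy $\Theta_\tau(z+my)>\eta+|m|\varepsilon$. This $\tau$ and $(c_i)$ would mark $(n_1,\dots,n_k)$, a contradiction. ∎

*Proof of Theorem C a).* After a slight rescaling, we find $\tau_0$ of order $\alpha_0<\omega^\xi$ with $\|\tau_0\|_F<1$ and $\|\tau_0\|_G>C$. Thus $\Theta_{\tau_0}(0)>0$.

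The ordinal $\alpha_0$ is countable and $Z$ is separable. By Proposition 3.2, (L1) and the Lipschitz property, there is a c.b.s. $(y_n)$ of $(w_n)$ such that every c.b.s. $(y_n')$ of $(y_n)$ satisfies
$$\lim_nH_\alpha(z+my_n')=\lim_wH_\alpha(z+mw)\qquad(1\le\alpha\le\alpha_0,\ z\in Z,\ m\in\mathbb R).$$
Fix such a $(y_n')$. Consider quadruples $(E,z,\alpha,\tau)$ with
$$E\in\mathcal S_\xi,\quad z\in\operatorname{span}\{y_n':n\in E\},\quad\alpha\le\alpha_0,\quad\alpha<r(E),\quad\tau\in\mathcal T_\alpha,\quad\Theta_\tau(z)>0.$$
One such quadruple is $(\emptyset,0,\alpha_0,\tau_0)$. Choose one with $\alpha$ least.

Suppose $\alpha\ge1$, and let $\tau\in\mathcal T_\alpha(m)$. By Proposition 3.2 and (1.2), for large $n$ we have $H_\alpha(z+my_n')>0$, $E\cup\{n\}\in\mathcal S_\xi$ and $r(E\cup\{n\})\ge\alpha$. This yields a quadruple with smaller $\alpha$.

So $\alpha=0$, and $z=(u,v)$ satisfies $\|u\|<1$ and $\|v\|>C$. Hence $(y_n')$ fails property $(\xi,C)$. ∎

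*Proof of Theorem C b).* Let $C>C_\xi(G,F)$ and $0<\varepsilon<1$. Since both are arbitrary, it suffices to obtain the constant $(C+\varepsilon)/(1-\varepsilon)$. We may assume that (1.1) holds. The hypothesis gives $H_{r(\emptyset)}(0)=0$.

If $n>\max E$ and $E\cup\{n\}\in\mathcal S_\xi$, then $\mathcal T_{r(E\cup\{n\})}\subseteq\mathcal T_{<r(E)}$. So Proposition 3.2 gives
$$\lim_wH_{r(E\cup\{n\})}(z+mw)\le H_{r(E)}(z).$$
By (L1) and (L2), there is a c.b.s. $(y_n)$ of $(w_n)$ such that
$$H_{r(E\cup\{n\})}(z+my)<H_{r(E)}(z)+2^{-n}\varepsilon\tag{3.4}$$
whenever $n$ and $E$ are as above, $y\in\operatorname{co}\{y_i:i\ge n\}$, $|m|\le A$, and $z=\sum_{i<n}t_iy_i$ with all $|t_i|\le A$.

Let $(y_j')$ be a c.b.s. of $(y_n)$, and let $n_j\ge j$ be the first index of its $j$-th block. Let $E\in\mathcal S_\xi$. By spreading, $E'=\{n_j:j\in E\}\in\mathcal S_\xi$.

Suppose that $z=\sum_{j\in E}a_jy_j'=(u,v)$ has $\|u\|=1-\varepsilon$. By (1.1), $|a_j|\le A$ for all $j$. Adding the terms of $z$ one at a time and applying (3.4), we obtain
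$$\Theta_\emptyset(z)\le H_{r(E')}(z)<\varepsilon.$$
As $1-\|u\|=\varepsilon$, this forces $\|v\|<C+\varepsilon$. Homogeneity completes the proof. ∎

*Proof of Corollary D.* Suppose that $\|\cdot\|_G\le C\|\cdot\|_F$ and $\|\cdot\|_F\le C'\|\cdot\|_G$. Apply Theorem C b) with $\xi=\omega_1$, and apply it again to the resulting c.b.s. with the coordinates exchanged. This gives c.b.s. which dominate each other with constants $C+\varepsilon$ and $C'+\varepsilon$.

Conversely, suppose that a c.b.s. $(g_n')$ is $C$-dominated by a c.b.s. $(f_n')$. Then every c.b.s. of $(f_n',g_n')$ has property $(\omega_1,C)$. By Theorem C a) and homogeneity, $\|\cdot\|_G\le C\|\cdot\|_F$. The same argument applies with $F$ and $G$ exchanged. ∎

A basic sequence $(v_n)$ is *equal signs additive* if it is isometrically equivalent to all its c.b.s. (see [3] and [5]). We attach a function $G$ to it.

- If $(v_n)$ is not equivalent to the $\ell_1$ basis, it is non-trivial weak Cauchy by [13]. Let $L$ be the dual ball of its span, and let $g_n=v_n$.
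- If $(v_n)$ is the $\ell_1$ basis and $\xi<\omega_1$, let $L=\mathcal S_\xi$ and $g_n(B)=(-1)^{\#(B\cap[1,n])}$.

In both cases the limit $G$ is discontinuous, and every c.b.s. $(g_n')$ of $(g_n)$ satisfies
$$\Big\|\sum_{n\in E}a_ng_n'\Big\|=\Big\|\sum_{n\in E}a_nv_n\Big\|\qquad(E\in\mathcal S_\xi).$$
In the second case, this is seen by evaluating at a suitable subset of the first indices of the blocks $g'_n$, $n\in E$.

**Corollary 3.3.** *With $(v_n)$, $\xi$ and $G$ as above, the following are equivalent.*

1) *Every uniformly bounded sequence in $C(K)$ converging pointwise to $F$ has a c.b.s. which is uniformly equivalent to $(v_n)$ on the sets of $\mathcal S_\xi$.*

2) *$\|\cdot\|_F$ and $\|\cdot\|_G$ are equivalent on vectors of order less than $\omega^\xi$.*

*Proof.* Two applications of Theorem C b) give 2) ⇒ 1).

Suppose that 2) fails, say $C_\xi(G,F)=\infty$; the other case is symmetric. Apply Theorem C a) successively with $C=1,2,\dots$ and take the diagonal sequence. Property $(\xi,C)$ passes to tails, so no c.b.s. of the diagonal sequence has it for any $C$. Thus 1) fails. ∎

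## 4. Upper Estimates.

For upper estimates the best constant has a pointwise description, and no condition of additivity is needed.

Let $\rho\ge0$ be a function on finite real sequences, with $\rho(\emptyset)=0$. Assume that on each $\mathbb R^k$ it is convex and Lipschitz for the $\ell_1$ norm, with a constant independent of $k$. Define $O_1(s,x)=\rho(s)$ and, for $\alpha>1$,
$$O_\alpha(s,x)=\max\Big\{\rho(s),\ \limsup_{y\to x}\ \sup_{1\le\beta<\alpha}O_\beta\big((s,F(y)),y\big)\Big\}.$$

By induction, $O_\alpha$ is upper semicontinuous in $x$. For fixed $x$ it is, on each $\mathbb R^k$, either identically infinite or convex with the same Lipschitz bound as $\rho$. Hence $x\mapsto O_\alpha(s(x),x)$ is upper semicontinuous whenever $s(\cdot)$ is continuous.

The $O_\alpha$ increase with $\alpha$ and stabilize at a countable ordinal. Indeed, for rational $s$ and $q$ the closed sets $\{x:O_\alpha(s,x)\ge q\}$ increase, and so they stabilize.

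For a sequence $(h_n)$ in $C(K)$, write $h_E(x)=(h_n(x))_{n\in E}$.

**Theorem 4.1.** *For $1\le\xi\le\omega_1$,*
$$\inf_{(h_n)}\ \sup_{E\in\mathcal S_\xi}\ \sup_{x\in K}\rho(h_E(x))=\max_{x\in K}O_{\omega^\xi}(\emptyset,x),$$
*where the infimum is over the c.b.s. $(h_n)$ of $(f_n)$.*

*Proof.* Fix $(h_n)$. We show by induction on $\alpha$ that if $\alpha\le r(E)$ and $O_\alpha(h_E(x),x)>c$, then $\rho(h_{E'}(x'))>c$ for some $E'\in\mathcal S_\xi$ and $x'\in K$.

We may assume $\rho(h_E(x))\le c$. By continuity of $h_E$, there are $y$ and $1\le\beta<\alpha$ with $O_\beta((h_E(y),F(y)),y)>c$. For large $n$ we then have $O_\beta(h_{E\cup\{n\}}(y),y)>c$ and, by (1.2), $\beta\le r(E\cup\{n\})$. The inductive hypothesis applies. Taking $E=\emptyset$ proves "$\ge$".

Now let $c$ exceed the right side. We choose $h_1,h_2,\dots$ so that $O_{r(E)}(h_E(x),x)<c$ for all $x$ and all $E\in\mathcal S_\xi$. This suffices, since $O_\alpha\ge\rho$. Given $h_1,\dots,h_{n-1}$, put
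$$\varphi(t,x)=\max_E\,O_{r(E\cup\{n\})}\big((h_E(x),t),x\big),$$
where $E$ runs over the subsets of $[1,n-1]$ with $E\cup\{n\}\in\mathcal S_\xi$.

By the definition of $O_\alpha$, and by stabilization when $\xi=\omega_1$,
$$\varphi(F(x),x)\le\max_E\max_{y\in K}O_{r(E)}(h_E(y),y)<c.$$
Apply Lemma 2.1 to the functions $\varphi(f_i(x),x)$ with $i$ beyond the indices already used. Since $\varphi$ is convex in $t$, we obtain a convex combination $h_n$ with $\varphi(h_n(x),x)<c$ for all $x$. ∎

If $(v_i)$ is any seminormalized basic sequence, we may take
$$\rho(t)=\sup\Big\{\sum a_it_i:\Big\|\sum a_iv_i\Big\|\le1\Big\}.$$
The theorem then gives the infimal constant in $\|\sum a_ih_{n_i}\|\le C\|\sum a_iv_i\|$, for $\{n_1<\dots<n_k\}\in\mathcal S_\xi$.

As another example, let $1\le p<\infty$ and $\rho(t)=(\sum|t_{i+1}-t_i|^p)^{1/p}$. Set $o_1=0$ and
$$o_\alpha(x)=\limsup_{y\to x}\ \sup_{1\le\beta<\alpha}\big(|F(y)-F(x)|^p+o_\beta(y)\big).$$
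By induction, $O_\alpha((s,F(x)),x)^p=\rho(s,F(x))^p+o_\alpha(x)$. This gives the following.

**Corollary 4.2.** *$F$ is the pointwise limit of a uniformly bounded sequence in $C(K)$ with uniformly bounded $p$-variation on the sets of $\mathcal S_\xi$ if and only if $\sup_{\alpha<\omega^\xi}\|o_\alpha\|_\infty<\infty$.*

For $p=1$ the $o_\alpha$ are a variant of the oscillations of [9] and [15], and this is the case studied in [2], [6] and [7].

## 5. An Example.

Following [8], $F$ *governs* a class of spaces if every uniformly bounded sequence in $C(K)$ converging pointwise to $F$ spans a space containing an isomorph of a member of the class. Problem 8.6 of [8] asks whether each discontinuous Baire-1/4 function governs the infinite dimensional spaces with separable dual.

**Proposition 5.1.** *There is a discontinuous $F\in B_{1/4}(K)$ which is the pointwise limit of a uniformly bounded sequence spanning a hereditarily $\ell_1$ space. Consequently $F$ governs $\{\ell_1\}$, and does not govern the infinite dimensional spaces with separable dual.*

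*Proof.* We use a James–Schreier norm (cf. [4]). For a real sequence $d$ and a finite interval $I$, put $d(I)=\sum_{n\in I}d_n$. Let
$$\|d\|=\sup\Big\{\sum_{i=1}^k|d(I_i)|:I_1<\dots<I_k,\ k\le\min I_1\Big\},\qquad|d|=\sup_I|d(I)|.$$
The set $K=\{d:\|d\|\le1\}$ is compact in the product topology. Let $u_n(d)=d_n$ and $f_n=u_1+\dots+u_n$. Restriction to an interval maps $K$ into itself, so $(u_n)$ is a monotone basis for $X=[(f_n)]$. Moreover
$$\text{if }d\in K,\text{ fewer than }2k\text{ disjoint intervals satisfy }|d(I)|>1/k,\tag{5.1}$$
since the last $k$ of $2k$ such intervals would give $\|d\|>1$.

Thus $(f_n)$ converges pointwise to a function $F$. It is discontinuous, as the unit vectors $e_n$ tend to $0$ in $K$ and $F(e_n)=1$.

By [8, Theorem 6.1], $F\in B_{1/4}(K)$ provided the following holds for some constant $C$. For each $\varepsilon>0$ there are continuous functions $S_0=0,S_1,\dots$ converging pointwise to $F$ such that, along any subsequence and at any point, the increments of modulus at least $\varepsilon$ have absolute sum at most $C$. Take $k>1/\varepsilon$ and $S_n=f_{2k+n}$ for $n\ge1$. By (5.1) the condition holds with $C=2$.

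It remains to find $\ell_1$ in the span of any normalized block basis $(x_j)$ of $(u_n)$. Passing to a subsequence, we may suppose that $x_j$ is supported on an interval $J_j$, where $\min J_1\ge2$ and $\max J_j+1<\min J_{j+1}$. Define
$$R_jd=d\,\mathbf 1_{J_j}-d(J_j)\,e_{\min J_j-1}.$$
Then $x_i(R_jd)=0$ for $i\ne j$, and $x_j(R_jd)=x_j(d)$. We need two estimates.

First, if $B$ is finite and $\tilde d=\sum_{j\in B}R_jd$, then
$$\|\tilde d\|\le3\|d\|,\qquad|\tilde d|\le2\max_{j\in B}|d\,\mathbf 1_{J_j}|.\tag{5.2}$$
Indeed, $t_p=\sum_{n\ge p}\tilde d_n$ equals $d([p,\max J_j])$ if $p\in J_j$ with $j\in B$, and equals $0$ otherwise. Since $\tilde d([p,q])=t_p-t_{q+1}$, the second inequality follows.

For the first, take intervals $[p_i,q_i]$ as in the definition of the norm. Those with $p_i$ and $q_i+1$ in the same $J_j$, $j\in B$, contribute at most $\|d\|$. Among the others, each such $J_j$ contains at most one $p_i$ and at most one $q_i+1$. So for these, each of $\sum|t_{p_i}|$ and $\sum|t_{q_i+1}|$ is at most $\|d\|$.

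Second, let $d^1,d^2,\dots$ have successive finite supports, with $\|d^l\|\le3$ and $|d^{l+1}|\le2^{-l}/\max\operatorname{supp}d^l$. Then
$$\Big\|\sum_{l\le r}\pm d^l\Big\|\le4\quad\text{for all }r\text{ and all signs.}\tag{5.3}$$
Given $k$ intervals as in the norm, let $l$ be least with $\max\operatorname{supp}d^l\ge k$. Earlier terms contribute nothing, $d^l$ contributes at most $3$, and later terms contribute at most $1$ in total.

Choose $c^j\in K$ with $x_j(c^j)=1$. An average $d=(\#B)^{-1}\sum_{j\in B}R_jc^j$ satisfies $\|d\|\le3$, $|d|\le2/\#B$ and $\sum_{j\in B}x_j(d)=1$. Applying (5.3) to averages over successive, rapidly growing sets $B$, we see that
$$\sup_N\Big\|\sum_{j=p}^Nx_j\Big\|=\infty\quad\text{for each }p.$$

Given $p$ and $k$, choose $x=\sum_{j=p}^Nx_j$ with $\|x\|\ge4k$, and $c\in K$ with $x(c)=\|x\|$. Let $B$ be the set of $j\in[p,N]$ with $|c\,\mathbf 1_{J_j}|\le1/k$. By (5.1), $B$ omits fewer than $2k$ of these indices. By (5.2), the vector $d=\sum_{j\in B}R_jc$ satisfies
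$$\|d\|\le3,\qquad|d|\le2/k,\qquad x(d)\ge\|x\|-2k\ge\|x\|/2.$$

Repeating this with $p$ and $k$ increasing rapidly, we obtain normalized blocks $y_l$ of $(x_j)$ and vectors $d^l$ as in (5.3). They satisfy $y_l(d^l)\ge1/2$ and $y_l(d^{l'})=0$ for $l\ne l'$. Hence $\|\sum a_ly_l\|\ge\frac18\sum|a_l|$, and $X$ is hereditarily $\ell_1$.

Finally, by Mazur's theorem, any uniformly bounded sequence in $C(K)$ converging pointwise to $F$ has a c.b.s. which is a small perturbation of a basic c.b.s. of $(f_n)$. Its span therefore contains $\ell_1$. ∎

## 6. Problems.

Theorem C does not decide the case $C=C_\xi(G,F)$.

*Problem 6.1.* For which $F$, $G$ and $\xi$ is the constant $C_\xi(G,F)$ attained?

By Corollary D, the classes governed by a discontinuous $F$ depend only on the equivalence class of $\|\cdot\|_F$. We have not made this dependence explicit.

*Problem 6.2.* Which properties of $\|\cdot\|_F$ correspond to governing $\{c_0\}$, $\{\ell_1\}$, or the infinite dimensional reflexive spaces? (Compare [8, Problem 8.7].)
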